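# Shuffles along Regular Trajectories: A Short Proof of the Trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheduler merges two processes into one sequence of actions. When the scheduler is a finite automaton, this is modeled by the shuffle of two languages along a regular trajectory. Barloy, Cadilhac, and Ockerlund (ICALP 2026) gave a decidable classification of trajectories, according to whether they shuffle nonregular deterministic context-free languages (DCFLs) into a context-free language always, sometimes, or never.

This paper gives a short, self-contained proof of their trichotomy. The analysis of stack couplings is replaced by the inspection of one node in a parse tree. The theorem of Jančar and Šíma on nonregular DCFLs, on which the original proof depends, is not assumed: a weaker statement suffices, and it is proved directly.

## 1 Introduction

The shuffle of two languages describes the possible executions of two concurrent processes. A basic question is whether two processes that each need a stack can be run together on a single stack.

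**Constrained shuffles.** Bérard [2] studied shuffles in which the processes take turns. Mateescu, Rozenberg, and Salomaa [7] allowed any set $T\subseteq\{s,t\}^*$ of schedules, called a *trajectory*, where $s$ is a step of the first process and $t$ a step of the second. Thus $s^*t^*s^*$ inserts one word into the other, and $(s+t)^*$ permits every interleaving.

**Known results.** Over disjoint alphabets, Latteux [6] showed that the unconstrained shuffle of two nonregular context-free languages (CFLs) is never a CFL. Barloy, Cadilhac, and Ockerlund [1] obtained the same conclusion for families of regular trajectories. Their main theorem classifies *all* regular trajectories by their effect on nonregular DCFLs.

Their proof, the only one we know of, starts from a structure theorem of Jančar and Šíma [5]. Three pumping lemmas then show that any pushdown automaton must match prescribed pushes with prescribed pops. These *couplings* are transferred to the shuffle and made to cross. Decidability comes from a decomposition of the plane into cones and bands.

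**Contributions.** We reprove this classification in full (Theorem 11), in two parts.

1. Sections 3 to 5 concern a single language. Every nonregular DCFL has a *counter*: a family $ux^ivy^jz$ in which membership is a nonperiodic function of $i-j$. In suitable words of this family, every long factor that a nonterminal can generate must straddle the point between $ux^i$ and $vy^jz$.
2. Section 6 treats shuffles. The parse tree of a word cut into four blocks has a node that covers the second block and avoids the fourth, or covers the third and avoids the first. With the first part, this gives the trichotomy. By itself, it gives the hostility theorem of [1] for general CFLs. Decidability reduces to whether finitely many cosets cover $\mathbb Z^2$.

No run of a nondeterministic pushdown automaton is ever examined, and the classification uses only textbook results.

Several ideas are borrowed. From [1] come the statement and its vocabulary, the aim of producing a crossing, and the step of avoiding finitely many lines by thinning a grid. Our Counter Lemma is a weak form of [5, Lemma 5], and its proof keeps the stair factorization and the use of Ramsey's theorem found there. We apply them to one minimal configuration instead of an infinite computation, in the spirit of the regularity tests of Stearns [9] and Valiant [11]. Counters are a special kind of iterative pair, as studied by Boasson [3]. The observation on binary trees is folklore.

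## 2 Preliminaries

We use the following standard facts [4]: Chomsky normal form; closure of CFLs under union, substitution, intersection with regular languages, and finite transductions and their inverses; and regularity of unary CFLs. We also use the finite Ramsey theorem, and the fact that the Parikh image of a regular language is effectively semilinear [8]. As in [5, 1], CFL′ and DCFL′ denote the nonregular CFLs and DCFLs.

**Words.** A *factor* of a word always means an occurrence at specified positions. We write $|w|_a$ for the number of $a$'s in $w$. The quotients of $L$ are $w^{-1}L=\{z\mid wz\in L\}$ and $Lw^{-1}=\{z\mid zw\in L\}$. A language is regular iff it has finitely many left quotients, iff it has finitely many right quotients.

**Deterministic pushdown automata.** A DPDA has a state set $Q$ and starts with one stack symbol. Each move reads at most one letter and replaces the top symbol by at most two symbols. Configurations are written $q\gamma$, with the top of the stack on the left. We write $C\xrightarrow{w}C'$ if a computation reading $w\in\Sigma^*$ leads from $C$ to $C'$, and $C\to^*C'$ if this holds for some $w\in\Sigma^*$.

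Let $\dashv\ \notin\Sigma$ be an endmarker, and let $\mathcal L(C)$ be the set of $w\in\Sigma^*$ such that all of $w{\dashv}$ can be read from $C$. Every DCFL is $\mathcal L(C_0)$ for the initial configuration $C_0$ of some DPDA. Indeed, take a DPDA that always scans its whole input [4, Chapter 10]. When it is ready for a letter, let it read $\dashv$ exactly if it has visited a final state since the previous letter. By determinism,

$$C\xrightarrow{w}C'\quad\text{implies}\quad \mathcal L(C')=w^{-1}\mathcal L(C).\tag{1}$$

## 3 Counters and Replaceable Factors

**Definition 1 (Counters).** A *counter* of a language $L$ consists of words $u,x,v,y,z$ and a set $D\subseteq\mathbb Z$ such that $D+P\ne D$ for every $P\ge1$, and
$$ux^ivy^jz\in L\iff i-j\in D\qquad\text{for all } i,j\ge0 .$$

Neither $x$ nor $y$ is empty, since otherwise $D$ would be $\emptyset$ or $\mathbb Z$. So the *ratio* $\theta=|x|/|xy|$ satisfies $0<\theta<1$.

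For $d\in D$, the *$d$-words* are the words $ux^ivy^jz$ with $i-j=d$. We call $ux^i$ and $vy^jz$ the left and right *halves*. The lengths of the $d$-words form an infinite arithmetic progression with difference $|xy|$. The left half of the $d$-word of length $N$ has length $\theta N+\kappa$, where $\kappa$ does not depend on $N$.

**Example 2.** For $k\ge1$ and $N\ge0$, the DCFL′ language $\{a^nb^{kn+N}\mid n\ge0\}$ has the counter $(\varepsilon,a,\varepsilon,b^k,b^N,\{0\})$. Its ratio is $1/(k+1)$, and every word of the language is a $0$-word.

**Lemma 3 (Counter Lemma).** *Every language in DCFL′ has a counter.*

The next definition records the only property of nonterminals that we need.

**Definition 4 (Replaceable factors).** Let $\mathcal F$ be a family of languages. The factor $f$ of a word $efe'\in L$ is *$\mathcal F$-replaceable in $L$* if some $F\in\mathcal F$ satisfies $f\in F$ and $eFe'\subseteq L$.

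**Lemma 5 (Short Factor Lemma).** *Fix a counter of $L$ and a finite family $\mathcal F$ of CFLs. There are $d\in D$ and $\ell\ge1$ such that, in every $d$-word, each $\mathcal F$-replaceable factor lying within one half has length less than $\ell$.*

## 4 Proof of the Counter Lemma

Let $L=\mathcal L(C_0)$ be nonregular. We take a tall stack that cannot be shortened and delete a piece of it. A word that detects the deletion will provide the counter.

**A tall minimal configuration.** Call a configuration $C$ with $C_0\to^*C$ *minimal* if no reachable configuration with a shorter stack has the same language. By (1), each nonempty left quotient of $L$ is the language of a minimal configuration. Hence there are minimal configurations of arbitrarily large height.

Fix a very tall one, $C$, and a computation leading to it. For each $h\geq1$ up to the height of $C$, let $p_hX_h\sigma_h$ be the last configuration of height $h$ in this computation, with $X_h$ a single symbol. From then on $\sigma_h$ is never touched. So for $h<k$ we have $\sigma_k=\delta_{hk}\sigma_h$ and $p_hX_h\to^*p_kX_k\delta_{hk}$, with $\delta_{hk}$ nonempty.

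The *type* of a stack word $\delta$ is the pair of relations
$$\{(q,q')\mid q\delta\to^*q'\}\quad\text{and}\quad\{(q,q')\mid q\delta\xrightarrow{\varepsilon}q'\}.$$
Color each pair $h<k$ by $p_h$, $X_h$, and the type of $\delta_{hk}$. Let $n=|Q|+1$. As $C$ is tall enough, Ramsey's theorem gives $n+3$ heights all of whose pairs have the same color. The lowest $n+2$ of them have the same state $p$ and top symbol $X$. Cutting the stack at these heights gives
$$C=r\tau\,\delta_1\cdots\delta_{n+1}\,\sigma,\qquad C_0\xrightarrow{u}pX\sigma,\qquad pX\to^*r\tau,$$
for a state $r$, stack words $\tau,\sigma$, and an input word $u$. All *segments* $\delta=\delta_i\cdots\delta_j$, for $1\le i\le j\le n+1$, have the same type and satisfy $pX\to^*pX\delta$.

**Deleting a segment.** The configuration $C'=r\tau\delta_1\cdots\delta_n\sigma$ is reachable, through $pX\sigma$ and $pX\delta_1\cdots\delta_n\sigma$. It is shorter than $C$, so some word $w$ lies in exactly one of $\mathcal L(C)$ and $\mathcal L(C')$.

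The two computations on $w{\dashv}$ make the same moves until $\tau\delta_1\cdots\delta_n$ has been popped. This must therefore happen before $\dashv$ is read. Let $q_0$ be the state just after $\tau$ is popped, and $q_i$ the state just after $\delta_i$ is popped. Choose $1\le i<j\le n$ with $q_i=q_j=q$. Then $q_0\delta_1\cdots\delta_i\to^*q$ and $q\delta_{i+1}\cdots\delta_j\to^*q$. Since all segments have the same type, every segment $\delta$ satisfies $q_0\delta\to^*q$ and $q\delta\to^*q$. In particular,
$$pX\to^*pX\delta_1\to^*r\tau\delta_1\to^*q_0\delta_1\to^*q .$$

The part of $w$ still unread when $\delta_i$ is popped distinguishes $q\delta_{i+1}\cdots\delta_{n+1}\sigma$ from $q\delta_{i+1}\cdots\delta_n\sigma$. These two configurations cannot both have the language of $q\sigma$. So there are a segment $\delta$ and a word $z$ lying in exactly one of $\mathcal L(q\sigma)$ and $\mathcal L(q\delta\sigma)$.

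**The counter.** Choose words $x,v,y$ with
$$pX\xrightarrow{x}pX\delta,\qquad pX\xrightarrow{v}q,\qquad q\delta\xrightarrow{y}q .$$
By (1), $ux^ivy^jz\in L$ iff $y^jz\in\mathcal L(q\delta^i\sigma)$. Again by (1), this condition is unchanged when $i$ and $j$ both increase by one. So it has the form $i-j\in D$. For $k\ge0$ we have $k\in D$ iff $z\in\mathcal L(q\delta^k\sigma)$. Thus $D$ contains exactly one of $0$ and $1$.

**Nonperiodicity.** It now suffices to show that membership in $D$ is the same for all $k>|z|$. Let $E$ be the second relation in the type of $\delta$. It is a partial function by determinism. As $\delta_1$, $\delta_2$, and $\delta_1\delta_2$ share this type, $E\circ E=E$, so $E$ fixes every state in its image.

Run the automaton on $z{\dashv}$ from $q\delta^k\sigma$, with $k>|z|$. Until the top $|z|+1$ copies of $\delta$ are popped, its moves do not depend on $k$. If they are not all popped before $\dashv$ is read, neither does the outcome. Otherwise one of these copies is popped without reading a letter, which ends in a state $q'$ fixed by $E$. The automaton then pops all remaining copies by $\varepsilon$-moves. It reaches $q'\sigma$ with an unread input that does not depend on $k$. ∎

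## 5 Proof of the Short Factor Lemma

Let $b=|uxvyz|$. For $F\in\mathcal F$, $r\in\{x,y\}$, and words $g,g'$ of length at most $b$, consider the set
$$\{k\in\mathbb N\mid gr^kg'\in F\}.$$
Read in unary, it is the preimage of a CFL under a finite transduction, so it is ultimately periodic. There are finitely many such sets. Hence there is $P\ge1$ such that each of them contains $k-P$ and $k+P$ whenever it contains some $k\ge2P$.

Since $D+P\neq D$, there is $d\in D$ such that $d-P$ and $d+P$ are not both in $D$. Let $\ell=(2P+2)b$.

Suppose that a factor $f$ of length at least $\ell$ lies within one half of a $d$-word and is replaceable through $F\in\mathcal F$. Write $f=gr^kg'$, where $r^k$ consists of the displayed copies of $x$ or $y$ that $f$ contains entirely. Then $|g|,|g'|\le b$, so $k\ge2P$. We may therefore replace $f$ by $gr^{k-P}g'$ or by $gr^{k+P}g'$ and stay in $L$. This puts both $d-P$ and $d+P$ in $D$, a contradiction. ∎

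## 6 Shuffles and Their Parse Trees

### 6.1 Definitions: shuffles, safety, and hostility

Let $L_1\subseteq\Sigma_1^*$ and $L_2\subseteq\Sigma_2^*$, with $\Sigma_1$ and $\Sigma_2$ disjoint. Let $\pi_k$ be the projection onto $\Sigma_k^*$. Let $\mathrm{tr}$ be the morphism sending $\Sigma_1$ to $s$ and $\Sigma_2$ to $t$. For a regular $T\subseteq\{s,t\}^*$, define
$$L_1 ⧢_T L_2=\{w\mid \pi_1(w)\in L_1,\ \pi_2(w)\in L_2,\ \mathrm{tr}(w)\in T\}.$$
Given a class $\mathcal C$, the trajectory $T$ is *$\mathcal C$-safe* if this shuffle is a CFL for all $L_1,L_2\in\mathcal C$. It is *$\mathcal C$-hostile* if the shuffle is a CFL for no such pair, and *$\mathcal C$-mixed* in the remaining case.

### 6.2 Replaceable factors in a shuffle

**Lemma 6 (Crossing Lemma).** *Let $L=L_1 ⧢_T L_2$ be a CFL. There is a finite family $\mathcal F$ of CFLs such that every $w=w_1w_2w_3w_4\in L$ with $w_2,w_3\ne\varepsilon$ has a factor $f$ with these properties:*

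- *$f$ covers $w_2$ and avoids $w_4$, or $f$ covers $w_3$ and avoids $w_1$;*
- *for $k=1,2$, the factor $\pi_k(f)$ of $\pi_k(w)$ is $\mathcal F$-replaceable in $L_k$.*

*Proof.* Take a grammar in Chomsky normal form for $L\setminus\{\varepsilon\}$. Let $L(Y)$ be the language generated by the nonterminal $Y$, and let $\mathcal F$ consist of all languages $\pi_k(L(Y))$. If $w=efe'$ and $f$ is the yield of a node labeled $Y$ in a parse tree, then $eL(Y)e'\subseteq L$. Projecting shows that $f$ has the second property.

Consider the lowest node whose yield covers $w_2w_3$. The boundary between its two children falls strictly inside $w_2w_3$. If the boundary is at or after the end of $w_2$, the left child covers $w_2$ and avoids $w_4$. Otherwise the right child covers $w_3$ and avoids $w_1$. ∎

### 6.3 Replaceable factors and CFL′-hostility

As a first application, we recover the result of [1] that $s^*t^*s^*t^*$, $(st)^*t^*(st)^*t^*$, $(st^+)^*$, and their supersets are CFL′-hostile. The trichotomy does not depend on this subsection.

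**Theorem 7.** *If $T$ contains $s^+t^+s^+t^*$ or $(st)^+t^+(st)^+t^*$, then $L_1 ⧢_T L_2$ is not a CFL for any nonregular $L_1,L_2$.*

*Proof.* Suppose it is, and take $\mathcal F$ from Lemma 6. There are nonempty words $e,h$ with $eh\in L_1$ such that the suffix $h$ is not replaceable. Otherwise every quotient $e^{-1}L_1$ with $e\ne\varepsilon$ would be, up to the empty word, a union of members of $\mathcal F$, and $L_1$ would be regular.

Let $(k,k')$ be $(0,0)$ for the first trajectory and $(|e|,|h|)$ for the second. Consider any $uxvy\in L_2$ with $|u|=k$, $|v|=k'$, and $x\ne\varepsilon$. Interleave $e$ with $u$ into $w_1$, and $h$ with $v$ into $w_3$, so that $w_1xw_3y$ is in the shuffle. Apply Lemma 6 to these four blocks.

A factor that covers $w_3$ and avoids $w_1$ projects exactly onto $h$, which is not replaceable. So $f$ covers $x$ and avoids $y$. This gives
$$uxv\in u'Fv'\subseteq L_2y^{-1}$$
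for some $F\in\mathcal F$ and words $u',v'$ with $|u'|\le k$ and $|v'|\le k'$. There are finitely many such sets $u'Fv'$. Every right quotient of $L_2$ is a union of some of them and of words of length at most $k+k'$. Hence $L_2$ is regular, a contradiction. ∎

### 6.4 Replaceable factors and DCFL′-hostility

#### 6.4.1 Hard words and antigrids

We recall the notions of [1]. Let $A$ be a DFA for $T$. By an *SCC* we mean a strongly connected component of $A$ that contains a cycle. It is an $s$-SCC, a $t$-SCC, or an $st$-SCC, according to the letters on its internal transitions.

An *SCC-pattern* $u_1P_1u_2\cdots u_nP_nu_{n+1}$ consists of a path $u_1\cdots u_{n+1}$ and SCCs $P_i$ such that $u_i$ ends in $P_i$. Its paths are obtained by inserting a path within $P_i$ after each $u_i$. Fix any finite set of patterns whose paths are exactly the accepting paths of $A$.

A pattern is *hard* if its list of SCCs includes an $st$-SCC, or includes four SCCs that are alternately $s$-SCCs and $t$-SCCs. The regular language $\mathsf{hard}(A)\subseteq T$ consists of the labels of the paths of hard patterns. We use only two properties of it.

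- **(H1)** The run of each word of $\mathsf{hard}(A)$ visits an $st$-SCC, or visits SCCs of kinds $s,t,s,t$ or $t,s,t,s$ in this order.
- **(H2)** There is $K$ such that each word of $T\setminus\mathsf{hard}(A)$ factors as $c_1c_2c_3$ with $|c_1|_t,|c_2|_s,|c_3|_t\le K$, or factors in this way with $s$ and $t$ exchanged.

The first is immediate. For the second, the kinds of the SCCs in a pattern that is not hard spell a word of $s^*t^*s^*$ or $t^*s^*t^*$. So any $K$ bounding the lengths $|u_1\cdots u_{n+1}|$ will do.

Let $\Psi(c)=(|c|_s,|c|_t)$ be the Parikh map.

**Definition 8.** A *grid* is a set $(i+p\mathbb N)\times(j+p'\mathbb N)$ with $i,j\geq0$ and $p,p'\ge1$. An *antigrid* for $S\subseteq\mathbb N^2$ is a grid disjoint from $S$.

All lines below are given by equations with integer coefficients.

**Lemma 9.** *If the intersection of $S$ with some grid is covered by finitely many lines, then $S$ has an antigrid.*

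*Proof.* Write the lines as $f_r=0$, with each $f_r$ an integer affine function. Choose a point $e$ of the grid on none of them. Let $m$ be a multiple of $pp'$ larger than every $|f_r(e)|$. On the subgrid $e+m\mathbb N^2$ we have $f_r\equiv f_r(e)\not\equiv0\pmod m$, so this subgrid avoids all the lines. ∎

**Proposition 10.** *It is decidable whether a semilinear set $S\subseteq\mathbb N^2$ has an antigrid.*

*Proof.* Write $S$ as a finite union of linear sets $b+\sum_k\mathbb Nv_k$, with $b,v_k\in\mathbb N^2$. Call such a set *wide* if the $v_k$ span the plane. Each of the other sets lies on a line. To each wide set associate the coset $b+\sum_k\mathbb Zv_k$. From each wide set pick two independent periods, and let $m$ be the product of the absolute values of their determinants. All the cosets are invariant under $m\mathbb Z^2$, so we can decide whether they cover $\mathbb Z^2$. We claim that $S$ has an antigrid iff they do not.

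If they do not, they miss a point $e\in\{0,\dots,m-1\}^2$. Then $e+m\mathbb N^2$ misses every wide set, and Lemma 9 applies.

If they do, consider any grid $(i+p\mathbb N)\times(j+p'\mathbb N)$. Write $(i,j)=b+\sum_kz_kv_k$ in one of the cosets. Adding a large multiple of $pp'$ to every $z_k$ gives a point that lies both in $S$ and in the grid. ∎

#### 6.4.2 The trichotomy

**Theorem 11** (Barloy, Cadilhac, and Ockerlund [1]). *Let $A$ be a DFA for $T$, and let $S=\Psi(\mathsf{hard}(A))$.*

1. *$T$ is DCFL′-hostile iff $S$ has no antigrid.*
2. *$T$ is DCFL′-mixed iff $S$ is nonempty and has an antigrid.*
3. *$T$ is CFL′-safe iff $S$ is empty.*

*All three conditions are decidable.*

We need one lemma for the words of $T$ that are not hard, and one for those that are.

**Lemma 12.** *Let $T'=T\setminus\mathsf{hard}(A)$. If $L_1$ and $L_2$ are CFLs, so is $L_1 ⧢_{T'} L_2$.*

*Proof.* The language $I=\{ewe'\mid ee'\in L_1,\ w\in L_2\}$ is a CFL: insert a marker into the words of $L_1$ and substitute $L_2$ for it.

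Consider a transducer that guesses a factorization $w=w_1w_2w_3$ of its input with $|\pi_2(w_1)|,|\pi_1(w_2)|,|\pi_2(w_3)|\le K$, and outputs
$$\pi_1(w_1)\;\pi_2(w)\;\pi_1(w_2w_3).$$
Finite memory suffices. The short words $\pi_2(w_1)$ and $\pi_1(w_2)$ are stored and output late. The short word $\pi_2(w_3)$ is guessed, output early, and checked afterwards.

The preimage of $I$ is therefore a CFL. It consists of the words that have such a factorization and satisfy $\pi_1(w)\in L_1$ and $\pi_2(w)\in L_2$. Take its union with the symmetric language and intersect with $\mathrm{tr}^{-1}(T')$. By (H2), the result is $L_1 ⧢_{T'} L_2$. ∎

**Lemma 13.** *Let $L_1,L_2$ have counters with sets $D_1,D_2$ and ratios $\theta_1,\theta_2$, and suppose $L_1 ⧢_T L_2$ is a CFL. Then there are $d_1\in D_1$ and $d_2\in D_2$ with the following property. If $U_k$ is the set of lengths of the $d_k$-words of $L_k$, then $S\cap(U_1\times U_2)$ is covered by finitely many lines, and it is empty if $\theta_1\ne\theta_2$.*

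*Proof.* Take $\mathcal F$ from Lemma 6. Lemma 5 gives $d_1$, $d_2$, and a common bound $\ell$. Call $c\in T$ *admissible* if $\Psi(c)\in U_1\times U_2$. Such a $c$ interleaves a $d_1$-word and a $d_2$-word into a word $w$ of the shuffle. Their left halves have lengths
$$m_s(c)=\theta_1|c|_s+\kappa_1\quad\text{and}\quad m_t(c)=\theta_2|c|_t+\kappa_2 .$$

**A forbidden factorization.** No admissible $c$ factors as $c_1c_2c_3c_4$ with
$$|c_1|_s\ge m_s(c),\qquad |c_2|_t\ge\ell,\qquad |c_3|_s\ge\ell,\qquad |c_1c_2c_3|_t\le m_t(c).\tag{2}$$
To see this, cut $w$ at the same places and take $f$ from Lemma 6. If $f$ covers $w_2$ and avoids $w_4$, then $\pi_2(f)$ has at least $\ell$ letters and lies in the left half of the $d_2$-word. If $f$ covers $w_3$ and avoids $w_1$, then $\pi_1(f)$ has at least $\ell$ letters and lies in the right half of the $d_1$-word. Both contradict Lemma 5. By symmetry, (2) is also impossible with $s$ and $t$ exchanged.

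A *loop* at a state of $A$ is the label of a nonempty closed path at that state. Call a loop *padded* if both its letter counts are multiples of $\ell$ and of the differences of the progressions $U_1$ and $U_2$. Every loop has a padded power. Inserting padded loops into the run of an admissible word gives another admissible word. We now treat the two cases of (H1).

**Alternating SCCs.** Suppose the run of an admissible word visits SCCs of kinds $s,t,s,t$; the other order is symmetric. At these four places insert $\lambda_1^k$, $\lambda_2$, $\lambda_3$, $\lambda_4^k$, where the $\lambda_i$ are padded loops. Cut the resulting word $c$ just after $\lambda_1^k$, just after $\lambda_2$, and just before $\lambda_4^k$.

Then $|c_2|_t\ge\ell$ and $|c_3|_s\ge\ell$. As $k$ grows, $|c|_s$ and $|c|_t$ tend to infinity, while $|c|_s-|c_1|_s$ and $|c_1c_2c_3|_t$ stay fixed. Since $\theta_1<1$ and $\theta_2>0$, condition (2) holds for large $k$. So this case cannot occur.

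**An $st$-SCC.** For each state $q$ of an $st$-SCC, fix a padded loop $\rho$ at $q$ that contains both letters. Write $\Psi(\rho)=(a,b)$, so that $a,b\ge\ell$.

Let $\alpha\beta$ be any admissible word whose run is in $q$ after $\alpha$, and let $c=\alpha\rho^k\beta$. We locate the ends of the two left halves, counted in copies of $\rho$:
$$i=\frac{m_s(c)-|\alpha|_s}{a}=\theta_1k+O(1),\qquad j=\frac{m_t(c)-|\alpha|_t}{b}=\theta_2k+O(1).$$
For large $k$, both lie in $[0,k]$. If $j-i\ge3$, then $c_1=\alpha\rho^{\lceil i\rceil}$ and $c_2=c_3=\rho$ satisfy (2). The case $i-j\ge3$ is symmetric. Hence $|i-j|<3$ for all large $k$, which forces $\theta_1=\theta_2$. This proves the assertion on emptiness.

Now write $\theta=\theta_1=\theta_2$ and $\varphi(\gamma)=|\gamma|_s/a-|\gamma|_t/b$. Expanding $i-j$ turns the inequality into
$$\Bigl|\,\theta\,\varphi(\beta)-(1-\theta)\,\varphi(\alpha)+\frac{\kappa_1}{a}-\frac{\kappa_2}{b}\,\Bigr|<3.\tag{3}$$
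This holds for every $\alpha,\beta$ as above. It follows that every loop $\lambda$ at a state on the run of $\alpha\beta$ has $\varphi(\lambda)=0$. Otherwise, inserting a high padded power of $\lambda$ into $\alpha$ or $\beta$ would violate (3).

Deleting loops from the run one at a time now gives $\varphi(\alpha\beta)=\varphi(c_0)$ for a word $c_0$ shorter than the number of states of $A$. So $\Psi(\alpha\beta)$ lies on the line through $\Psi(c_0)$ with direction $(a,b)$. There are finitely many choices of $q$ and $c_0$, and hence finitely many such lines. ∎

*Proof of Theorem 11.* We combine four implications.

*(a) If $S$ is empty, then $T$ is CFL′-safe.* This is Lemma 12, with $T'=T$.

*(b) If $S$ has no antigrid, then $T$ is DCFL′-hostile.* Suppose two languages of DCFL′ shuffle into a CFL. They have counters by Lemma 3. Lemmas 13 and 9 then give an antigrid for $S$.

*(c) If $S$ is nonempty, then some pair in DCFL′ shuffles into a non-CFL.* Let $(N,M)\in S$, and take
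$$L_1=\{a_1^nb_1^{n+N}\mid n\ge0\},\qquad L_2=\{a_2^nb_2^{2n+M}\mid n\ge0\}.$$
Their counters from Example 2 have ratios $1/2$ and $1/3$, and $D_1=D_2=\{0\}$. The only possible grid $U_1\times U_2$ is thus $(N+2\mathbb N)\times(M+3\mathbb N)$, which contains $(N,M)$. By Lemma 13, the shuffle is not a CFL.

*(d) If $S$ has an antigrid, then some pair in DCFL′ shuffles into a CFL.* Let $(i+p\mathbb N)\times(j+p'\mathbb N)$ be the antigrid, and take
$$L_1=\{a_1^{pn}b_1^{pn+i}\mid n\ge0\},\qquad L_2=\{a_2^{p'n}b_2^{p'n+j}\mid n\ge0\}.$$
No word of $\mathsf{hard}(A)$ has the right letter counts to interleave words of these languages. So $L_1 ⧢_T L_2=L_1 ⧢_{T'} L_2$, and Lemma 12 applies.

By (a) to (d), each condition on $S$ in the theorem implies the corresponding property of $T$. The three conditions are exhaustive and the three properties are mutually exclusive, so the converses hold too. Finally, $S$ is effectively semilinear, so its emptiness is decidable, and Proposition 10 decides whether it has an antigrid. ∎

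**Remark 14.** The proof applies with $\mathsf{hard}(A)$ replaced by any regular subset of $T$ satisfying (H1) and (H2). One choice is the set of all accepted words whose run is as in (H1). It satisfies (H2) because a run has fewer than $|A|$ transitions outside SCCs, and it has an NFA with $O(|A|)$ states.

For an NFA over two letters, To [10] computes the Parikh image in polynomial time, as a union of linear sets with at most two periods each. The uncovered point in Proposition 10 then has polynomially many bits and can be verified by Cramer's rule. So DCFL′-hostility is in coNP. The bound stated in [1] is 2EXPSPACE.

## 7 Conclusion and Perspectives

The trichotomy follows from three facts. A nonregular DCFL has a counter. In suitable words of a counter, long replaceable factors must meet both halves. A binary tree cannot meet this requirement for two words that are interleaved so as to cross.

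Determinism is needed only for the first fact. Thus a DCFL′-hostile trajectory never shuffles two languages with counters into a CFL, whether or not they are deterministic. We do not settle Bérard's question [2] of whether two nonregular CFLs can shuffle into a CFL along $(s^*+t^*)(st)^*(s^*+t^*)$. That trajectory is DCFL′-hostile [1], so in any such pair at least one language has no counter. Lemma 6 holds for arbitrary languages and may be of use there.
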